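\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\par\noindent{\em #1}. }{\hfill$\Box$\par\medskip}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\Dist}{\operatorname{Dist}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bm}{\mathbf{m}}

\begin{document}

\title{Almost all Jordan blocks have maximal size:\\
asymptotic freeness of irreducible representations\\
of the classical algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a classical algebraic group of rank $r$ in a fixed
characteristic $p>0$, let $V$ be an irreducible $G$-module, and let
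$x\in G$ have order $p$. We introduce the level $\ell$ of $V$, a weighted
sum of the $p$-adic digits of its highest weight, and denote by $s$ the
rank of $x-1$ on the standard module. It is proved that the Jordan blocks
of $x$ of size $p$ fill almost all of $V$ when $s\ell/r\to\infty$, whereas
the blocks of size $1$ do so when $s\ell/r\to0$. The first assertion holds
for unipotent elements of any order. It follows from a theorem on
arbitrary finite subgroups: above the same threshold, the restriction of
$V$ to a subgroup of bounded order is free up to a summand of dimension
$o(\dim V)$. All types and all primes are covered.
\end{abstract}

We study unipotent elements and finite subgroups in irreducible
representations of the classical algebraic groups when the characteristic
is fixed and everything else varies. The main results locate the threshold
at which an element of order $p$ passes from having almost only trivial
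Jordan blocks to having almost only blocks of size $p$.

Let $K$ be an algebraically closed field of characteristic $p>0$, let $G$
be a simply connected group of type $A_r$, $B_r$, $C_r$, or $D_r$ over $K$,
and let $E$ be its standard module. If $p=2$, we replace $B_r$ by $C_r$.
Nothing is lost, since the exceptional isogeny is bijective and preserves
the level defined below. For $g\in G$ and a finite subgroup $H\ne1$ put
\[
s(g)=\min_{c\in K}\rk_E(g-c),\qquad s(H)=\min_{1\ne g\in H}s(g).
\]
Number the fundamental weights $\om_i$ as in Bourbaki. Set
$h_i=\min(i,r+1-i)$ in type $A$ and $h_i=i$ otherwise. If an irreducible
module $V$ has highest weight $\sum_{i,j}a_{ij}p^j\om_i$ with
$0\le a_{ij}<p$, its \emph{level} is
\[
\ell(V)=\sum_{i,j}a_{ij}h_i .
\]
For instance, in type $A$ the $k$th exterior power of $E$ has level $k$ if
$2k\le r+1$. The Steinberg module has level of order $pr^2$.

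\begin{theorem}\label{jordan}
For every prime $p$ and every $\ep>0$ there is a constant $C$ with the
following property. Let $V$ be an irreducible $G$-module, let $x\ne1$ be a
unipotent element of $G$, and let $y$ be a power of $x$ of order $p$. If
$s(y)\ell(V)\ge Cr$, then the Jordan blocks of $x$ on $V$ of size greater
than $(1-\ep)|x|$ have total dimension at least $(1-\ep)\dim V$. If $C$ is
allowed to depend on $|x|$, the same holds for the blocks of size exactly
$|x|$.
\end{theorem}

Thus an element of order $p$ has $(1-o(1))(\dim V)/p$ blocks of size $p$
when $s(x)\ell(V)/r\to\infty$. We deduce this from a more general fact.

\begin{theorem}\label{free}
Let $H\ne1$ be a finite subgroup of $G$, let $V$ be an irreducible
$G$-module, and let $\ep>0$. There is a constant $C$, depending only on
$p$, $|H|$, and $\ep$, such that if $s(H)\ell(V)\ge Cr$, then $V$ has a
free $KH$-summand of dimension at least $(1-\ep)\dim V$.
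\end{theorem}

In particular, $\dim V^H/\dim V$ is then within $\ep$ of $1/|H|$, and the
Brauer character of $V$ has absolute value at most $\ep\dim V$ on every
nonidentity $p'$-element of $H$. Both theorems apply to the irreducible
modules of the finite classical groups in the defining characteristic,
which are restrictions of $G$-modules. The next result shows that the
threshold is the right one.

\begin{proposition}\label{sharp}
{\rm(i)} If $x\in G$ is unipotent and $V$ is irreducible, then
\[\rk_V(x-1)\le \frac{8s(x)\ell(V)}{r}\dim V.\]
{\rm(ii)} Let $G_r\subset G_{r+1}\subset\dots$ be naturally embedded groups
of one type, and let $V_r$ be an irreducible $G_r$-module. Then
$\ell(V_r)/r\to\infty$ if and only if, for every finite subgroup
$H\subset\bigcup G_r$ faithful on the standard modules, $V_r$ has a free
$KH$-summand of dimension $(1-o(1))\dim V_r$.
\end{proposition}

The problem of describing elements of order $p$ for fixed $p$ and
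$r\to\infty$ was posed and studied by Suprunenko. She determined the size
of the largest Jordan block \cite{Su96}, and later did so for all unipotent
elements in odd characteristic \cite{Su09}. In \cite{Su97} and \cite{Su01}
she obtained lower bounds, linear in $r$, for the number of blocks of size
$p$. Elements of nonprime order are treated in \cite{Su13,Su17}. Her
hypotheses admit modules of small level, for which the bounds of
\cite{Su01} are asymptotically exact and our theorems say nothing. Above
the threshold, Theorem~\ref{jordan} replaces these bounds by an asymptotic
formula. For finite subgroups, the existence of one free summand is the
subject of Hartley's theorem and its extensions \cite{Za}. Asymptotic
freeness is known for tensor and symmetric powers of a fixed module
\cite{BK,Br,Sy}. We know of no earlier result of this kind for arbitrary
irreducible modules of unbounded rank.

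The difficult case is that of a fixed element, such as a transvection, on a
$p$-restricted module. Here one has to show that the weights of $V$ are
widely spread. In characteristic $0$ their variance is given by the Casimir
operator, but in characteristic $p$ neither the variance nor $\dim V$ is
known. Section~2 gives a lower bound for $\dim V$. In Section~3 it is used
to find many composition factors, for small subgroups $GL_k$, whose highest
weights have many distinct coordinates. In Section~4 we observe that the
Frobenius contractions of $V\otimes V^*$, being modules, can contain only
very few factors of this kind. Comparing the two estimates shows that the
weights cannot concentrate modulo powers of $p$ (Theorem~\ref{weights}).
The main results follow in Section~5.

\section{Notation and preliminary comments}

All modules are finite-dimensional. We write $L(\nu)$ for the irreducible
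module with highest weight $\nu$ and $Y^{[j]}$ for the $j$th Frobenius
twist of $Y$. ``Restricted'' means $p$-restricted. The constants $c_i$ and
$C_i$ are positive and depend only on $p$. The phrase ``$r$ is large''
means that $r$ exceeds such a constant.

Put $n=r+1$ in type $A$ and $n=r$ otherwise. Write weights as
$\mu=\sum_{i=1}^n\mu_i\ep_i$, and set $\|\mu\|=\sum|\mu_i|$. In type $A$ we
extend modules to $GL_n$ by taking $\om_i=\ep_1+\dots+\ep_i$ for $i\le n/2$
and $\om_i=-\ep_{i+1}-\dots-\ep_n$ for $i>n/2$. In all types, the weights
of a restricted irreducible module $V$ satisfy $\|\mu\|\le\ell(V)$.

In the other types, the roots $\ep_i-\ep_j$ define a Levi subgroup which is
$GL_n$ or a double cover of it. When we regard $V$ as a $GL_n$-module, we
add $1/2$ to all coordinates if they are not integers. The subgroup $GL_m$
corresponds to the first $m$ coordinates. The \emph{gaps} of a weight $\nu$
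of $GL_m$ are the numbers $\nu_i-\nu_{i+1}$. Congruences between weights
are understood coordinatewise.

A \emph{random weight} of a module $Y$ equals $\mu$ with probability
$\dim Y_\mu/\dim Y$. The probability of an event is denoted by $\Pb_Y$, or
simply $\Pb$. For a $G$-module it is invariant under permutations of the
coordinates.

We use the following facts, for the first three of which see \cite{Ja}.

(a) \emph{The theorems of Steinberg and Curtis.} If $\nu=\sum p^j\nu^j$
with $\nu^j$ restricted, then $L(\nu)=\bigotimes L(\nu^j)^{[j]}$. A
restricted irreducible module remains irreducible for the first Frobenius
kernel. Consequently, for $GL_m$, every composition factor of
$L(\nu)\otimes Y^{[1]}$ has highest weight congruent to $\nu$ modulo $p$.

(b) \emph{Smith's theorem.} A highest weight vector of an irreducible
module generates an irreducible module for any standard Levi subgroup.

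(c) \emph{The theorem of Donkin and Mathieu.} The restriction of a Weyl
module to a Levi subgroup has a filtration by Weyl modules.

(d) \emph{Frobenius contraction} (Gros and Kaneda \cite{GK1,GK2}, extending
a construction of Littelmann; see also \cite{An}). For every $GL_N$-module
$U$ there is a $GL_N$-module $U^\phi$ with
$\dim(U^\phi)_\mu=\dim U_{p\mu}$ for all $\mu$.

We also need standard monomials, called essential monomials in \cite{FFL}.
Let $\Gamma$ be a standard Levi subgroup with set of positive roots $\Psi$.
Let $Q$ be a $\Gamma$-module generated by a highest weight vector $v$ of
weight $\nu$. For $\bm\in\mathbb{Z}_{\ge0}^\Psi$ put
$X^{\bm}=\prod X_{-\alpha}^{(m_\alpha)}$, a product of divided powers taken
in a fixed order. Order the vectors $\bm$ first by the degree
$\sum m_\alpha$ and then lexicographically. Call $\bm$ \emph{standard} if
$X^{\bm}v$ is not in the span of the $X^{\bm'}v$ with $\bm'<\bm$. The
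standard monomials index a weight basis of $Q$.

If $Q$ is restricted and irreducible, then by (a) we may instead make the
same definition using only exponents smaller than $p$. We then speak of
\emph{restricted standard monomials}.

\begin{lemma}\label{mon}
{\rm(i)} Let $\bm=\ba+\bb$ be standard, and suppose that
$\prod\binom{m_\alpha}{a_\alpha}\not\equiv0\pmod p$. Then $\bb$ is
standard, and $X^{\ba}X^{\bb}v$ is a nonzero multiple of $X^{\bm}v$ modulo
smaller monomials. The same holds for restricted standard monomials.

{\rm(ii)} If all roots of $\Psi$ have the form $\ep_i-\ep_j$, then each
standard monomial has degree at most $2\|\nu\|$. In particular, for $GL_k$
we have $\dim L(\nu)\le2^{k^2+2\|\nu\|}$.
\end{lemma}

\begin{proof}
For any $\ba$ and $\bb$, the product $X^{\ba}X^{\bb}$ equals
$\prod\binom{a_\alpha+b_\alpha}{a_\alpha}X^{\ba+\bb}$ modulo monomials of
smaller degree. Since the order is compatible with addition, (i) follows.

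In (ii) we can treat each factor $GL_k$ of $\Gamma$ separately. By (i), the
restriction of a standard $\bm$ to any subset of $\Psi$ does not kill $v$.
Let $a$ be the number of nonnegative coordinates of $\nu$, and write
$m_{ij}$ for the exponent at $\ep_i-\ep_j$. The weights of the
$GL_a$-module generated by $v$ have nonnegative first $a$ coordinates.
Hence $\sum_{i<j\le a}m_{ij}\le\nu_i$ for each fixed $i\le a$. Similarly,
$\sum_{a<i<j}m_{ij}\le|\nu_j|$ for each fixed $j>a$. Finally, the function
$\sum_{i\le a}\mu_i-\sum_{j>a}\mu_j$ equals $\|\nu\|$ at $\nu$ and is at
least $-\|\nu\|$ on all weights of $Q$. So
$\sum_{i\le a<j}m_{ij}\le\|\nu\|$. Adding these inequalities gives (ii).
\end{proof}

By Lucas' theorem, (i) allows us to round any chosen exponents of a
standard monomial down to multiples of a given power of $p$.

\section{A lower estimate for the dimension}

In Sections~2--4, $V$ is a nontrivial restricted irreducible $G$-module
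with highest weight $\lambda=\sum a_i\om_i$, and $\ell=\ell(V)$. The idea
of pairing a tableau with a reversed copy of itself in the next lemma goes
back to James \cite[\S10]{Jam}. Put $c_1=1/(200p)$.

\begin{lemma}\label{tab}
For $SL_m$ and a restricted weight $\nu=\sum a_h\om_h$, the dimension of
$L(\nu)$ is at least $\prod_{h\le m/4}\max(1,c_1m/h)^{a_hh}$.
\end{lemma}

\begin{proof}
For $1\le i\le h<m$ let $I_{h,i}$ be the closed real interval with centre
$mi/(h+1)$ and radius
\[
\rho_{h,i}=\frac{m\min(i,h+1-i)}{4(h+1)(h+2)}\quad\text{if } h+1\le m/2,
\qquad \rho_{h,i}=0\quad\text{otherwise}.
\]
These intervals lie in $(0,m)$, and $I_{h,i}$ and $I_{h,i+1}$ are at
distance at least $1$. The centres of $I_{h+1,i}$ and $I_{h,i}$ differ by
$mi/((h+1)(h+2))$, so the first interval lies to the left of the second.
Also $I_{h,h+1-i}=m-I_{h,i}$.

Put $W_{h,i}=\{\lceil t\rceil: t\in I_{h,i}\}\subset\{1,\dots,m\}$. Reading
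inequalities between sets elementwise, we obtain
\begin{equation}\label{win}
W_{h,i}<W_{h,i+1},\qquad W_{h',i}\le W_{h,i},\qquad
W_{h',h'+1-i}\ge W_{h,h+1-i}\quad(h'>h).
\end{equation}

Let $e_1,\dots,e_m$ be the standard basis of $K^m$, and put
$\Lambda=\bigotimes_h(\bigwedge^hK^m)^{\otimes a_h}$. The usual basis of
$\Lambda$ is orthonormal for a contravariant form. The highest weight
vector $v$ generates a submodule on which this form has rank
$\dim L(\nu)$. Draw the diagram with $a_h$ columns of height $h$. A filling
of it by the letters $1,\dots,m$ defines an element of $\Lambda$, namely
the tensor product of the exterior products of its columns. For a basis
vector, let $\sigma$ be the sum over all boxes of the letter multiplied by
the height of its column.

Given a multiset of letters for each row, take the sum over all distinct
fillings with these rows. This sum lies in the submodule generated by $v$.
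Indeed, it is the coefficient of a monomial in the entries of $g\in GL_m$
in the expression
$gv=\bigotimes_h(ge_1\wedge\dots\wedge ge_h)^{\otimes a_h}$.

Let $F$ be a choice of a multiset $F_{h,i}$ of $a_h$ letters from $W_{h,i}$
for all $h$ and $i$. Let $w_F$ be the sum just described whose $i$th row is
$\bigcup_hF_{h,i}$. Let $w_F'$ be the one whose $i$th row is
$\bigcup_hF_{h,h+1-i}$. Let $u_F$ be the part of $w_F$ in which each
$F_{h,i}$ stays in the columns of height $h$. All terms of $u_F$ have the
same value $\sigma(F)$. By (\ref{win}) and the rearrangement inequality,
\[
w_F=u_F+(\text{terms with }\sigma>\sigma(F)),\qquad
w'_F=\pm u_F+(\text{terms with }\sigma<\sigma(F)).
\]

By the first inequality in (\ref{win}), the vectors $u_F$ are sums of
distinct basis vectors and have disjoint supports. Moreover, $(u_F,u_F)$ is
a product of multinomial coefficients with upper entries $a_h<p$, so it is
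nonzero. Hence the matrix of the pairings $(w_F,w'_{F'})$, ordered by
$\sigma$, is triangular with nonzero diagonal. So $\dim L(\nu)$ is at least
the number of choices of $F$.

There are at least $\max(1,2\rho_{h,i}/p)^{a_h}$ choices of $F_{h,i}$. We
have $\prod_i\min(i,h+1-i)\ge h!^2/(h+1)^h\ge(h/2e^2)^h$. Thus
$\prod_i2\rho_{h,i}\ge(m/24e^2h)^h$ for $h\le m/4$, and the lemma follows.
\end{proof}

\begin{proposition}\label{dim}
There are $c_2$ and $c_3$ such that, for large $r$ and
$d=\lfloor c_3r\rfloor$,
\[
\dim V\ge e^{c_2\ell}\prod_i\binom{h_i+d}{h_i}^{a_i}.
\]
\end{proposition}

\begin{proof}
We first show that
\begin{equation}\label{exp}
\dim V\ge2^{\ell/4p}.
\end{equation}
Consider the sum of the first $\lfloor n/2\rfloor$ coordinates in type $A$,
and the sum of all coordinates in the other types. This function is at most
$2$ on every root. Its values on the highest and lowest weights of $V$
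differ by at least $\ell/2$. Hence the restricted standard monomial of
lowest weight has degree at least $\ell/4$, and so it has at least
$\ell/4p$ nonzero exponents. Any subset of them can be replaced by zeros,
which gives (\ref{exp}).

Put $\gamma=c_1/2e^2$, $m_1=\lfloor r/8\rfloor$, and
$m_2=\lfloor\gamma m_1/2\rfloor$. The open intervals $(\gamma m_1,2m_1)$
and $(\gamma m_2,2m_2)$ are disjoint. So for some $m\in\{m_1,m_2\}$ the
nodes with $\gamma m<h_i<2m$ contribute at most $\ell/2$ to $\ell$.

Delete the nodes with $h_i=m$ from the Dynkin diagram. What remains is one
copy of $SL_m$ (two in type $A$) and a group of the same type as $G$, in
which the numbers $h_i$ become $h_i-m$. Apply Lemma~\ref{tab} to the copies
of $SL_m$, after dualizing for the second copy, and apply (\ref{exp}) to
the last group. By Smith's theorem,
\[
\dim V\ge\prod_{h_i\le\gamma m}(c_1m/h_i)^{a_ih_i}
\prod_{h_i\ge2m}2^{a_ih_i/8p}.
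\]

Choose $c_3$ so small that $d\le\gamma m_2$. For $h\le\gamma m$ we then have
$e^h\binom{h+d}{h}\le e^h(2e\gamma m/h)^h=(c_1m/h)^h$. Put
$c_2=(\ln2)/32p$. Decreasing $c_3$, we can also ensure that
$\binom{h+d}{h}\le e^{c_2h}$ for all $h>\gamma m_2$. The ratio of $\dim V$
to the product of the binomial coefficients is now at least
$e^{2c_2\ell-c_2\ell}$.
\end{proof}

Suppose that $G$ has type $A$ or that $\ell<r-1$. Put
$\Lambda=\bigotimes_i(\bigwedge^{h_i}E)^{\otimes a_i}$, using $E^*$ in
place of $E$ for $i>n/2$ in type $A$. Then $V$ is a composition factor of
$\Lambda$. As $\binom{h+d}{h}\ge(d/h)^h$, Proposition~\ref{dim} gives
$\dim\Lambda\le C_1^\ell\dim V$ for large $r$. Therefore
\begin{equation}\label{comp}
\Pb_V(\mathcal A)\le C_1^\ell\,\Pb_\Lambda(\mathcal A)
\quad\text{for every set $\mathcal A$ of weights.}
\end{equation}
A random weight of $\Lambda$ is obtained by drawing $\ell$ basis vectors of
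$E$ or $E^*$, without replacement inside each exterior power.

\begin{lemma}\label{small}
There is $c_4\le1/4$ such that, if $r$ is large and $\ell\le c_4r$, then
with probability at least $1-2^{-\ell}$ a random weight of $V$ has between
$\ell/2$ and $\ell$ nonzero coordinates.
\end{lemma}

\begin{proof}
The upper bound always holds. Call a draw bad if its weight is $0$, or is
$\pm\ep_i$ for an index $i$ that has already occurred. Given the previous
draws, this has probability at most $6\ell/n$. If at most $\ell/4$ draws
are bad, then at least $\ell/2$ indices occur exactly once. By
(\ref{comp}), the lower bound therefore fails with probability at most
$(2C_1)^\ell(6\ell/n)^{\ell/4}$. This is at most $2^{-\ell}$ if $c_4$ is
small.
\end{proof}

\section{Restrictions to small subgroups}

Assume now that $r$ is large and $\ell\ge c_4r$. Let $B$ be a large
constant, to be fixed below, and put $b=\min(n,\lceil B\ell/n\rceil)$.
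Divide $\{1,\dots,n\}$ into $t=\lfloor n/b\rfloor$ intervals, called
\emph{blocks}, with sizes between $b$ and $2b$.

If $b<n$, let $\Gamma$ be the Levi subgroup whose roots are the
$\ep_i-\ep_j$ with $i$ and $j$ in one block. Take a Weyl filtration for
$\Gamma$ of the Weyl module with highest weight $\lambda$. Its image is a
filtration of $V$ by highest weight modules, and we take the standard
monomials of all the nonzero factors. If $b=n$, put $\Gamma=G$ and take the
restricted standard monomials of $V$.

In both cases we obtain a set $\mathcal S$ indexing a weight basis of $V$.
Its elements are exponent vectors labelled by a factor of the filtration.
The set $\Psi$ of positive roots of $\Gamma$ satisfies
$|\Psi|\le nb\le(B+2/c_4)\ell$.

Let $q=p^J$ with $J\ge1$. A root of the form $\ep_i\pm\ep_j$ is
\emph{active} in a monomial if its exponent is not divisible by $q$.

\begin{proposition}\label{dense}
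One can choose $B$, $J$, and $\theta>0$, depending only on $p$, so that all
but $e^{-c_2\ell/2}\dim V$ of the monomials in $\mathcal S$ have at least
$\theta nb$ active roots.
\end{proposition}

\begin{proof}
We claim that the filtration has at most $e^{-c_2\ell}\dim V$ factors. For
$b=n$ this follows from Proposition~\ref{dim}. Let $b<n$. The number of
factors is at most the number of irreducible $\Gamma$-summands, in
characteristic $0$, of the tensor product of the fundamental modules taken
$a_i$ times each.

Call a maximal string of equal coordinates inside a block a \emph{run}. A
block with $u$ runs contributes at least $(u-1)^2/4$ to the norm of a
$\Gamma$-dominant weight. Hence such a weight of norm at most $\ell$ has at
most $D=t+2\sqrt{t\ell}$ runs. Since $t\le n^2/B\ell$, we can fix $B$ so
large that $2D\le d$.

Let $F=\mathbb C^n$. Up to a twist by a power of the determinant, the
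$i$th fundamental module embeds in
$\bigoplus_{a+a'\le h_i}\bigwedge^aF\otimes\bigwedge^{a'}F^*$; for the spin
modules only $a'=0$ is needed. By Pieri's rule, the tensor product of an
irreducible $\Gamma$-module with $\bigwedge^aF$ or $\bigwedge^aF^*$ has at
most one summand for each distribution of $a$ units among the runs of its
highest weight. All the highest weights that arise as we multiply by the
successive factors have norm at most $\ell$. So each fundamental module
multiplies the number of summands by at most $\binom{h_i+d}{h_i}$.
Proposition~\ref{dim} now gives the claim.

Write an exponent vector as $\bm'+q\bm''$, where the entries of $\bm'$ lie
in $[0,q-1]$. If $b=n$, then $\bm''=0$. Otherwise $\bm''$ has degree at most
$2\ell/q$ by Lemma~\ref{mon}(ii). As $|\Psi|=O(\ell)$, we can fix $q$ so
that there are at most $e^{c_2\ell/4}$ possibilities for $\bm''$. Next fix
$\theta$ so that there are at most $e^{c_2\ell/4}$ vectors $\bm'$ with at
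most $2\theta nb$ nonzero entries. By the claim, all but
$e^{-c_2\ell/2}\dim V$ monomials have more than $2\theta nb$ exponents not
divisible by $q$. The roots $\ep_i$ or $2\ep_i$ occur only for $b=n$, and
there are $n\le\theta nb$ of them.
\end{proof}

The constants $q=p^J$ and $\theta$ are fixed from now on.

\begin{lemma}\label{spread}
There are $c_5$ and $c_6$ such that the following hold for large $r$.

{\rm(i)} If $\ell\ge c_4r$, then $\Pb(\mu\equiv\xi\bmod q)\le e^{-c_5r}$
for every $\xi$.

{\rm(ii)} For any $\ell\ge1$, put $w=\min(\ell,r)$. With probability at
least $1-e^{-c_6w}$, no value occurs more than $n-c_6w$ times among the
coordinates of $\mu$.
\end{lemma}

\begin{proof}
(i) The roots $\ep_i\pm\ep_j$ in $\Psi$ can be divided into at most $4b$
matchings, that is, sets of roots with disjoint supports. A monomial with
at least $\theta nb$ active roots has at least $\theta n/4$ of them in one
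of these matchings.

Fix a matching. Consider the monomials of weight congruent to $\xi$ that
have at least $\theta n/4$ active roots in it. Given such a monomial and a
subset of these roots, round the corresponding exponents down to multiples
of $q$. The result belongs to $\mathcal S$. Its weight modulo $q$
determines the subset and the amounts subtracted, and hence the original
monomial. So there are at most $2^{-\theta n/4}\dim V$ such monomials. The
probability in question is thus at most
$e^{-c_2\ell/2}+4b\,2^{-\theta n/4}$.

(ii) For $\ell\le c_4r$ use Lemma~\ref{small}. Otherwise use (i). The
excluded weights lie in at most $q\sum_{j\le c_6r}\binom nj q^j$ classes
modulo $q$, and this number is at most $e^{c_5r/2}$ for small $c_6$.
\end{proof}

Call a weight of $GL_m$ \emph{$u$-rough} if at least $u$ of its gaps are
not divisible by $q$. An irreducible module is $u$-rough if its highest
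weight is. Denote by $\mathcal D_m$ the distribution algebra of the $J$th
Frobenius kernel of $GL_m$. Put $\theta'=\theta/80$.

\begin{lemma}\label{rough}
There is $\eta>0$, depending only on $p$, with the following property for
all large $k$. Let $Y$ be a $GL_k$-module. Suppose that $a\ge1$ weight
vectors generate a $\mathcal D_k$-submodule of dimension
$f\ge2^{\theta'k^2}a$. Then, for some $m\le k$, the $\eta k$-rough
composition factors of $Y|_{GL_m}$ have total dimension at least
$q^{-2k^2}f$.
\end{lemma}

\begin{proof}
We say ``rough'' for ``$\eta k$-rough''. Let $\mathcal G_m=(GL_m)_JT$,
where $T$ is the diagonal torus of $GL_k$. For the modules of this group
scheme see \cite[II.9]{Ja}. Let $\mathcal C$ be the class of
$\mathcal G_k$-modules that have no rough $\mathcal G_m$-composition factor
for any $m\le k$. It is closed under direct sums, subquotients, and
contravariant duality. The weights of $GL_m$ that are not rough lie in at
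most $N_0=q\sum_{j<\eta k}\binom kj q^j$ classes modulo $q$. Choose $\eta$
so that $N_0\le2^{\theta'k/3}$ for large $k$.

\emph{Step 1. A highest weight module in $\mathcal C$ has dimension at most
$N_0^k$.} Let $\widehat Z_m(\nu)$ be the baby Verma module for
$\mathcal G_m$. By the PBW theorem and the tensor identity, it has a
$\mathcal G_{m-1}$-filtration with factors
\[
\widehat Z_{m-1}\Big(\nu-\sum_{i<m}j_i(\ep_i-\ep_m)\Big),\qquad 0\le j_i<q,
\]
each occurring once. The highest weights of these factors are distinct
modulo $q$ on the first $m-1$ coordinates. A quotient of
$\widehat Z_m(\nu)$ inherits a filtration by quotients of these modules. If
it has no rough $\mathcal G_{m-1}$-composition factor, at most $N_0$ of
them are nonzero. Now use descending induction on $m$.

\emph{Step 2. A module $Z\in\mathcal C$ generated by a weight vector $y$
has dimension at most $\frac12\,2^{\theta'k^2}$.} Let $\overline Z$ be the
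space of coinvariants of $Z$ for the $J$th Frobenius kernel of the lower
unitriangular group. Lift a weight basis of $\overline Z$ to $Z$, and list
the higher weights first. These vectors generate $Z$ under the lowering
operators. So they define a filtration of $Z$ by highest weight modules,
and $\dim Z\le N_0^k\dim\overline Z$ by Step~1.

By Frobenius reciprocity, $\dim\overline Z_\nu$ is the dimension of the
space of homomorphisms from $Z$ to the contravariant dual of
$\widehat Z_k(\nu)$. Such a homomorphism is determined by the image of $y$.
This image lies in the largest submodule of that dual belonging to
$\mathcal C$, which is itself dual to a highest weight module in
$\mathcal C$. Hence $\dim\overline Z_\nu\le N_0^k$. As $Z$ has at most
$(2qk)^k$ distinct weights, we get $\dim Z\le(2qk)^kN_0^{2k}$, which is
small enough.

\emph{Step 3.} For each $m\le k$, take a $\mathcal G_m$-composition series
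of $Y$. For each rough factor choose a weight vector lifting a generator of
it. Let $Y_0$ be the $\mathcal G_k$-submodule generated by all these
vectors. Then $Y/Y_0\in\mathcal C$. By Step~2 we have
$f\le\dim Y_0+f/2$.

Each chosen vector generates a module of dimension at most $q^{k^2}$. So
for some $m$ there are at least $f/(2kq^{k^2})\ge q^{-2k^2}f$ rough
$\mathcal G_m$-factors. By Steinberg's theorem, the highest weights of the
$\mathcal G_m$-composition factors of $L(\nu)$ are congruent to $\nu$
modulo $q$. The lemma follows.
\end{proof}

\begin{proposition}\label{many}
There is $C_2$ with the following property. Fix a large $k$, an integer
$M\ge1$, and $\delta>0$. Suppose that $\ell/r$ is sufficiently large in
terms of $p$, $k$, $M$, and $\delta$. Let $Y$ be the sum of the weight
spaces $V_\mu$ for which the last $M$ coordinates of $\mu$ satisfy some
given condition, and assume that $\dim Y\ge\delta\dim V$. Then, for some
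$m\le k$, the $\eta k$-rough composition factors of $Y|_{GL_m}$ have total
dimension at least $C_2^{-k^2}\dim Y$.
\end{proposition}

\begin{proof}
Since $\ell\le pr^2$, both $n$ and $b$ tend to infinity with $\ell/r$. Let
$I$ be the set of the last $M$ indices, and let
$\mathcal S_Y\subset\mathcal S$ consist of the monomials whose weights
occur in $Y$. By Proposition~\ref{dense}, at least half of them have at
least $\theta nb$ active roots.

Choose uniformly a block and then a $k$-element subset $S$ of it. If
$\Gamma=G$ is not of type $A$, choose also independent uniform signs
$\sigma_i$ for $i\in S$; otherwise put $\sigma_i=1$. Let $\Psi_S$ be the
set of roots in $\Psi$ of the form $\sigma_i\ep_i-\sigma_j\ep_j$ with
$i,j\in S$. A given root $\ep_i\pm\ep_j\in\Psi$ lies in $\Psi_S$ with
probability at least $k(k-1)/8tb^2\ge k^2/16nb$. So a random element of
$\mathcal S_Y$ has on average at least $\theta k^2/32$ active roots in
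$\Psi_S$.

The probability that $S$ meets $I$ is at most $2kM/n$, and
$|\Psi_S|\le k^2/2$. Hence we can fix $S$, disjoint from $I$, and the signs
so that this average is at least $\theta k^2/40=2\theta'k^2$. Then at least
$\theta'\dim Y$ elements of $\mathcal S_Y$ have at least $\theta'k^2$
active roots in $\Psi_S$.

In each of these elements round all the exponents on $\Psi_S$ down to
multiples of $q$. Let $a$ be the number of distinct monomials so obtained,
and let $y_1,\dots,y_a\in Y$ be the corresponding basis vectors. Let $f_0$
be the number of monomials in $\mathcal S$ whose rounding is one of these
$a$ monomials. By Lemma~\ref{mon}(i) we have $f_0\ge2^{\theta'k^2}a$, and
clearly $f_0\ge\theta'\dim Y$. Apply to the $y_i$ the operators $X^{\ba}$,
where $\ba$ is supported on $\Psi_S$ and has entries smaller than $q$. By
the same lemma, we obtain $f_0$ vectors with distinct leading monomials.
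They are therefore linearly independent.

Some element of the Weyl group fixes the coordinates in $I$ and maps
$\pm\Psi_S$ to the root system of $GL_k$. (In type $D$ a spare coordinate
corrects the parity of the sign change.) Its representative in $G$
preserves $Y$. Conjugate by it and apply Lemma~\ref{rough}.
\end{proof}

\section{Weights modulo powers of $p$}

Call a dominant weight of $GL_k$, and the corresponding irreducible module,
\emph{rich} if all its gaps are prime to $p$. The next lemma applies to
arbitrary modules. The constant in its exponent does not depend on $A$,
which is essential.

\begin{lemma}\label{few}
There is $c_7$ with the following property. Let $A\ge1$ be an integer, let
$k$ be sufficiently large in terms of $p$ and $A$, and put $M=Ak^2$ and
$N=k+M$. Let $U$ be a $GL_N$-module, and let $U_0$ be the sum of its weight
spaces whose last $M$ coordinates are divisible by $q$. Then the rich
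composition factors of $U_0|_{GL_k}$ have total dimension at most
$e^{-c_7M}\dim U$.
\end{lemma}

\begin{proof}
Put $c_7=\min(1,c_5/2)$. The assertion depends only on the character of
$U$ and is additive. So we may assume that $U=U'\otimes U''^{[1]}$ with
$U'$ irreducible and restricted. Let $l$ be the level of $U'$.

Suppose that $l\ge N$. Once a weight of $U''$ is fixed, the condition
defining $U_0$ confines the weight of $U'$ to $q^k$ classes modulo $q$. By
Lemma~\ref{spread}(i), $\dim U_0\le q^ke^{-c_5M}\dim U$, which suffices.

Suppose that $l<N$. We shall bound the rich factors in the whole of
$U|_{GL_k}$. By (a), they occupy the same proportion of the dimension in
$U$ as in $U'$. This proportion does not change when $U'$ is twisted by a
power of the determinant, so we normalize $U'$ as in Section~1. By
Lemma~\ref{mon}(ii), each composition factor of $U'|_{GL_k}$ has dimension
at most $2^{k^2+2N}$. A rich weight has $k$ distinct integer coordinates,
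so its norm is at least $k^2/5$. The required proportion is therefore at
most
\[
2^{k^2+2N}\,\Pb_{U'}\big(|\mu_1|+\dots+|\mu_k|\ge k^2/5\big).
\]

In the module $\Lambda$ attached to $U'$, let $Z$ be the number of draws
with index at most $k$. Any $j$ specified draws all have this property with
probability at most $(k/N)^j$. Hence $\Ex(1+N/k)^Z\le2^l$, and
$\Pb(Z\ge k^2/5)\le2^Nk^{-k^2/5}$. By (\ref{comp}), the proportion is at
most $2^{k^2}(8C_1)^Nk^{-k^2/5}$. Since $N\le(A+1)k^2$, this is less than
$e^{-M}$ for large $k$.
\end{proof}

\begin{lemma}\label{pair}
Let $j\ge J$ and let $k$ be even. To every $(2Jp^{2j+1}k)$-rough
irreducible $GL_m$-module one can attach a residue $z$ modulo $p^{j+1}$ so
that the following holds. If $L_1$ and $L_2$ are two such modules with the
same residue, then the $j$-fold contraction of
$(L_1\otimes L_2^*)|_{GL_k}$ has rich composition factors of total
dimension at least $p^{-2(j+1)m^2}\dim L_1\dim L_2$.
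\end{lemma}

\begin{proof}
Write such a module as $L'\otimes L''^{[j+1]}$, where
$L'=\bigotimes_{i\le j}L(\nu^i)^{[i]}$ and the $\nu^i$ are restricted. Then
$\dim L'\le p^{(j+1)m^2}$. Every subsequence $\pi^i$ of length $k$ of
$\nu^i$ is the highest weight of a composition factor of
$L(\nu^i)|_{GL_k}$. Indeed, a suitable extremal weight vector is a highest
weight vector for $GL_k$. Hence $L(\sum p^i\pi^i)$ is a composition factor
of $L'|_{GL_k}$ for any choice of the subsequences.

For some $i_0<J$, the weight $\nu^{i_0}$ has at least $2p^{2j+1}k$ nonzero
gaps. Put $e=j-i_0$. The distinct coordinates of $\nu^{i_0}$ provide at
least $p^{j+1}k$ disjoint groups of $p^e+1$ successive values. Each group
contains a pair of values congruent modulo $p^e$. Their difference is at
most $(p-1)p^e$, so they are not congruent modulo $p^{e+1}$. Select $k$ of
these pairs whose larger members are congruent modulo $p^{e+1}$.

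We use two subsequences of $\nu^{i_0}$. The first consists of $k/2$ of the
selected pairs, and the second of the $k$ larger members. For each
$i\ne i_0$ we use a single subsequence whose entries are congruent modulo
$p^{j+1}$; it exists because $m\ge p^{j+1}k$. This gives composition
factors $L(\pi)$ and $L(\pi')$ of $L'|_{GL_k}$ and a residue $z$ with the
following properties. All coordinates of $\pi'$ and the odd-numbered
coordinates of $\pi$ are congruent to $z$ modulo $p^{j+1}$. The
even-numbered coordinates of $\pi$ are congruent to $z$ modulo $p^j$, but
not modulo $p^{j+1}$.

Take $\pi$ from $L_1$ and $\pi'$ from $L_2$. The highest weight of
$L(\pi)\otimes L(\pi')^*$ equals $p^j\kappa$ with $\kappa$ rich, and
$L(p^j\kappa)=L(\kappa)^{[j]}$. So, by (d), the $j$-fold contraction
contains all composition factors of
$L(\kappa)\otimes(L_1''\otimes L_2''^*)^{[1]}$. By (a) they are rich.
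\end{proof}

\begin{theorem}\label{weights}
Let $R\ge1$ be an integer. If $V$ is restricted and irreducible and
$\ell(V)/r$ is sufficiently large in terms of $p$ and $R$, then for every
integer $z$
\[
\Pb_V(\mu_1-\mu_2\equiv z\bmod q^R)\le6e^{-c_7(R-1)/4}.
\]
\end{theorem}

\begin{proof}
Let $M=Ak^2$ with $k$ even. We shall choose first $A$, then $k$, then
$\delta>0$, and finally the lower bound for $\ell/r$. Let $I$ be the set of
the last $M$ indices. Denote by $P_j$ the probability that two independent
random weights of $V$ are congruent modulo $p^j$ on $I$. We claim that
\begin{equation}\label{step}
P_{j+J}\le e^{-c_7M/2}P_j+\delta\qquad(j=J,2J,\dots,(R-1)J).
\end{equation}

Fix $j$. Restrict $V\otimes V^*$ to the subgroup $GL_{k+M}$ on the indices
$\{1,\dots,k\}\cup I$, and let $U$ be the $j$-fold contraction of this
restriction. Then $\dim U\le P_j(\dim V)^2$.

For each class $\xi$ of vectors on $I$ modulo $p^{j+J}$, let $Y_\xi$ be the
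corresponding sum of weight spaces of $V$. Define $U_0$ as in
Lemma~\ref{few}. As a $GL_k$-module, $U_0$ has the same character as the
direct sum of the $j$-fold contractions of the modules
$(Y_\xi\otimes Y_\xi^*)|_{GL_k}$.

Suppose that $\dim Y_\xi\ge\delta\dim V$. Apply Proposition~\ref{many} with
$k'=\lceil2Jp^{2j+1}/\eta\rceil k$ in place of $k$. For some $m\le k'$ we
find composition factors of $Y_\xi|_{GL_m}$ to which Lemma~\ref{pair}
applies, which have the same residue, and whose total dimension is at least
$p^{-j-1}C_2^{-k'^2}\dim Y_\xi$. Sum the estimate of Lemma~\ref{pair} over
all ordered pairs of these factors. The contribution of $\xi$ to the total
dimension of the rich factors of $U_0$ is then at least
$e^{-C(j)k^2}(\dim Y_\xi)^2$, where $C(j)$ depends only on $p$ and $j$.

The remaining classes $\xi$ contribute at most $\delta$ to
$P_{j+J}=\sum_\xi(\dim Y_\xi/\dim V)^2$. So Lemma~\ref{few} gives
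\[
e^{-C(j)k^2}(P_{j+J}-\delta)\le e^{-c_7M}P_j .
\]
This proves (\ref{step}) if $A\ge2C(j)/c_7$ for all the relevant $j$ and
$k$ is large. With $\delta=e^{-c_7M(R-1)/2}/R$, iteration yields
$P_{RJ}\le2e^{-c_7M(R-1)/2}$.

Let $f(\mu)$ be the largest proportion of the coordinates of $\mu$ lying in
one class modulo $q^R$. Consider the event that all coordinates in $I$ are
congruent to each other modulo $q^R$. Its probability is at most
$q^R\sqrt{P_{RJ}}$. By symmetry in the coordinates and Jensen's inequality,
its probability is at least
$\Ex\,(f-M/n)_+^M\ge(\Ex f-M/n)_+^M$. Hence
\[
\Ex f\le M/n+(2q^R)^{1/M}e^{-c_7(R-1)/4}\le3e^{-c_7(R-1)/4},
\]
provided that $k$, and then $n$, are large enough. By symmetry again, the
probability in the theorem is at most $\frac n{n-1}\Ex f$.
\end{proof}

\section{Proofs of the main results}

For a $KH$-module $Y$, let $\beta(Y)$ be the proportion of its dimension
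that lies outside a largest free summand. Free modules are projective and
injective, and they absorb tensor products. It follows that
$\beta(Y\otimes Y')\le\beta(Y)\beta(Y')$. It also follows that $\beta(Y)$
is at most the average of $\beta$ over the factors of any filtration of
$Y$, weighted by dimension.

Call $Y$ \emph{separating} if no nonidentity element of $H$ acts on it as a
scalar. The following argument is that of Bryant and Kov\'acs \cite{BK}.
Let $Y_g$ be separating modules indexed by the elements $g\ne1$ of $H$.
Choose $v_g\in Y_g$ and $f_g\in Y_g^*$ with $f_g(v_g)=1$ and
$f_g(gv_g)=0$. The functional $\bigotimes f_g$ is nonzero on
$v=\bigotimes v_g$ and vanishes on $gv$ for all $g\ne1$. So $v$ generates a
free submodule. Consequently, if $Y$ has $X$ separating tensor factors,
each of dimension at most $d_0$, then
\begin{equation}\label{tens}
\beta(Y)\le\big(1-d_0^{-|H|}\big)^{\lfloor X/|H|\rfloor}.
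\end{equation}

\begin{lemma}\label{par}
There is $d_1$, depending only on $|H|$, with the following property.
Suppose that $r\ge d_1$ and $s=s(H)\ge1$. Then a conjugate of $H$ lies in a
standard parabolic subgroup whose Levi subgroup $\Gamma$ has simple factors
$S_1,\dots,S_u$, with $u\ge s/d_1$, such that:

{\rm(i)} each $S_i$ has rank at most $d_1$ and has a root of the form
$\ep_a-\ep_{a'}$, and the $u$ pairs $\{a,a'\}$ are disjoint;

{\rm(ii)} for $1\ne g\in H$, the image of $g$ in $\Gamma$ centralizes no
$S_i$.
\end{lemma}

\begin{proof}
Put $h=|H|$. Call a $KH$-submodule $F\subset E$ \emph{admissible} if it is
totally singular. In type $A$ every submodule is admissible, and we put
$F^\perp=E$. Replacing $E$ by $F^\perp/F$ repeatedly produces an $H$-stable
flag. Its stabilizer is a parabolic subgroup whose Levi factors act on the
successive spaces $F$ and on the remaining space. That space will always
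have dimension at least $8$.

The vectors $v$ for which $KHv$ is admissible form a cone $\mathcal X$
defined by at most $h+1$ quadratic equations. So every component of
$\mathcal X$ has codimension at most $h+1$.

Suppose that $s\ge4h+16$. As long as the value of $s(H)$ on the current
space is at least $2h+8$, no component of $\mathcal X$ lies in an
eigenspace of a nonidentity element of $H$. Hence there is an admissible
separating submodule $F=KHv$, and $2\le\dim F\le h$. Passing to
$F^\perp/F$ lowers $s(H)$ by at most $2h$. We can therefore make at least
$s/4h$ steps, and we take the groups $SL(F)$ for the $S_i$.

Suppose that $s<4h+16$. Now one factor is enough. Choose a separating
submodule $E_0=KHv$, and assume that $\dim E>2h^2+4h+8$. A $KH$-module
embeds in the injective hull of its socle, so the socle of $E_0^\perp$ has
dimension at least $(\dim E-h)/h$. This socle contains a submodule of
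dimension greater than $h+1$ that meets $E_0$ trivially. That submodule
contains a nonzero vector of $\mathcal X$. We obtain an admissible $F\ne0$
with $\dim F\le h$ such that $E_0$ embeds in $F^\perp/F$. Repeat this until
the dimension is at most $2h^2+4h+8$, and let $S_1$ be the simple factor
acting on the remaining space.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{free}]
Constants may now depend on $p$ and $|H|$. Put $s=s(H)$, so that
$1\le s\le3r$. Write $V=\bigotimes V_j^{[j]}$ with the $V_j$ restricted.
Put $\ell_j=\ell(V_j)$ and $\tau_j=s\ell_j/r$. By hypothesis,
$\sum\tau_j\ge C$.

If $r$ is bounded, the $V_j$ have bounded level and dimension, and the
nontrivial ones are separating. Their number tends to infinity with $C$, so
(\ref{tens}) applies. We may therefore assume that $r$ is large, and we
take the parabolic subgroup given by Lemma~\ref{par}.

The composition factors of $V_j$ for this parabolic subgroup are
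irreducible $\Gamma$-modules. The derived group of $\Gamma$ is simply
connected. So, by Steinberg's theorem, each of these modules is a tensor
product of a linear character and of twisted irreducible $\Gamma$-modules,
each restricted for one simple factor and trivial on the others. Call such
a tensor factor \emph{useful} if it is nontrivial on one of
$S_1,\dots,S_u$. A useful factor has dimension at most $p^{d_1^2}$. It is
separating by Lemma~\ref{par}(ii), and it remains so after any Frobenius
twist.

Choose a composition factor of each $V_j$ independently, with probability
proportional to its dimension. Let $X_j$ be the number of its useful tensor
factors, and put $X=\sum X_j$. The tensor products of the chosen factors,
suitably twisted, are the factors of a $KH$-filtration of $V$. In view of
(\ref{tens}), it suffices to prove that, for given $D$ and $\ep'>0$, we
have $\Pb(X<D)\le\ep'$ once $C$ is large enough. We need two estimates.

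\emph{First estimate: $\Pb(X_j<D)\le\ep'$ if $\ell_j/r\ge K_0$, where $K_0$
depends on $D$ and $\ep'$.} Let $\ep_a-\ep_{a'}$ be the root of $S_1$ given
by Lemma~\ref{par}. On the weights of a composition factor with $X_j<D$,
the number $\mu_a-\mu_{a'}$ is a sum of fewer than $D$ terms $p^iz$ with
$z$ bounded. Such sums take at most $(C'R)^D$ values modulo $q^R$, where
$C'$ is a constant. By Theorem~\ref{weights},
$\Pb(X_j<D)\le6(C'R)^De^{-c_7(R-1)/4}$ for large $\ell_j/r$. It remains to
take $R$ large.

\emph{Second estimate.} Let $V_j$ be nontrivial, and choose a random weight
$\mu$ of the chosen composition factor. Then $\mu$ is a random weight of
$V_j$. Let $Z$ be the number of the $u$ pairs $\{a,a'\}$ with
$\mu_a\ne\mu_{a'}$. Clearly $X_j\ge Z$.

Put $w=\min(\ell_j,r)$. Condition on the multiset of coordinates of $\mu$,
and suppose that it satisfies the conclusion of Lemma~\ref{spread}(ii).
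This happens with probability at least $1-e^{-c_6w}$. The coordinates are
then arranged in uniformly random order, so two given coordinates differ
with some probability $\pi\ge c_6w/n$. Two given disjoint pairs are both
unequal with probability at most $\pi^2n(n-1)/((n-2)(n-3))$. Hence, for a
constant $c>0$,
\begin{equation}\label{mom}
\Ex Z=u\pi\ge c\min(\tau_j,s),\qquad
\Ex Z^2\le\Ex Z+(1+10/n)(\Ex Z)^2 .
\end{equation}
As $\Pb(Z\ge1)\ge(\Ex Z)^2/\Ex Z^2$, we obtain, without conditioning,
\begin{equation}\label{one}
\Pb(X_j\ge1)\ge c'\min(1,\tau_j)
\end{equation}
for a constant $c'>0$.

Suppose that $\tau_j$ is large but $\ell_j/r<K_0$. Then $s\ge\tau_j/K_0$,
$r\ge s/3$, and $\ell_j\ge\tau_j/3$ are all large. So (\ref{mom}) and
Chebyshev's inequality give $\Pb(X_j<D)\le\ep'$. Together with the first
estimate, this shows that there is $\tau^*\ge1$, depending on $D$ and
$\ep'$, such that $\Pb(X_j<D)\le\ep'$ whenever $\tau_j\ge\tau^*$.

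If some $\tau_j\ge\tau^*$, we are done. Otherwise (\ref{one}) gives
$\sum_j\Pb(X_j\ge1)\ge c'C/\tau^*$. The events $X_j\ge1$ are independent,
so Chebyshev's inequality again gives $\Pb(X<D)\le\ep'$ for large $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{jordan}]
Let $|x|=pa$. We may take $y=x^a$, so that $y-1=(x-1)^a$. The largest free
$\langle y\rangle$-summand of a Jordan block of $x$ of size $k$ has
dimension $p\max(0,k-(p-1)a)$. If $k\le(1-\ep)pa$, this is at most
$(1-\ep)k$. Apply Theorem~\ref{free} to $\langle y\rangle$ with $\ep^2$ in
place of $\ep$. The blocks of size at most $(1-\ep)|x|$ then have total
dimension at most $\ep\dim V$. For the last assertion, decrease $\ep$ so
that $\ep<1/|x|$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{sharp}]
(i) The element $x$ is conjugate to an element of the naturally embedded
subgroup of the same type on $m=\min(2s(x),n)$ coordinates. Let $t$ be a
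regular element of the standard maximal torus of this subgroup. The map
$u\mapsto t^{-1}u^{-1}tu$ is surjective on the standard maximal unipotent
subgroup of it. Hence $x$ is a product of a conjugate of $t^{-1}$ and a
conjugate of $t$, and $\rk(x-1)\le2\rk(t-1)$.

The element $t$ acts trivially on $V_\mu$ if $\mu$ vanishes on the $m$
coordinates in question. By Steinberg's theorem, a weight of $V$ has at
most $2\ell(V)$ nonzero coordinates. By symmetry,
$\rk(t-1)\le(2m\ell(V)/n)\dim V$, and (i) follows.

(ii) One implication is Theorem~\ref{free}. For the other, suppose that
$\ell(V_r)\le K_1r$ for infinitely many $r$, where $K_1$ is an integer. A
random weight of $V_r$ has the form $\sum p^j\mu^j$, where the $\mu^j$ are
random weights of the restricted tensor factors. For a root
$\alpha=\ep_a-\ep_{a'}$ we have
$\Ex\sum_j|\mu^j_a-\mu^j_{a'}|\le2K_1$. So, with probability at least
$1/2$, the number $\mu_a-\mu_{a'}$ is a sum of at most $4K_1$ terms
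$\pm p^j$.

Let $H=\alpha^\vee(\mathbb F_{p^f}^{\times})$, a cyclic group of order
$p^f-1$. Then at least half of $V_r$ lies in at most $(2f+1)^{4K_1}$ of the
$p^f-1$ eigenspaces of $H$. Hence $\beta(V_r)\ge1/4$ for all these $r$ if
$f$ is large.
\end{proof}

\begin{remark}
The proof gives only a very slow rate of convergence. We have not
determined the limiting distribution of the Jordan blocks when
$s(x)\ell(V)/r$ stays between two positive constants. We also do not know
whether $\beta(V)$ always decays exponentially in $s(H)\ell(V)/r$.
\end{remark}

\end{document}
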